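\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\begin{document}
\title{Fractality under random sequential box covering:
sharp bounds for networks and their skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random sequential box-covering algorithm of Kim {\em et al.}
[Phys. Rev. E {\bf 75}, 016110 (2007)] is believed, on numerical
grounds, to return the fractal dimension $d_B$ of the optimal covering.
We determine exactly how far this is true. On every connected network,
the exponent $d_R$ returned by the algorithm satisfies
$(d_B+1)/2\le d_R\le d_B$. Every pair of values in this range is
realized by a sparse scale-free network made of a tree and shortcuts of
length three. The two exponents agree on every tree, by an inequality
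with the best possible constant, and on networks of bounded treewidth.
On a critical branching tree with $N$ vertices, the algorithm uses of
order $N\ell^{-d_B}$ boxes of radius $\ell$. On a supercritical tree
with mean branching number $m$ it uses $Nm^{-\ell/2+o(\ell)}$ boxes, so
such a skeleton is not fractal, with or without shortcuts. For critical
trees with degree exponent $2<\gamma<3$, the box-mass distribution has
tail exponent $\gamma$ uniformly in $\ell$, with no crossover of the
tail to $\gamma/(\gamma-1)$. Finally, the mean box perimeter grows with
exponent $d_B-1$. All results are proved analytically.
\end{abstract}
\maketitle

\section{Introduction}

Let $N_B(\ell)$ be the least number of boxes that cover a connected
network of $N$ vertices, where any two vertices of a box are at distance
at most $\ell$ in the network. The network is called fractal \cite{song}
when
\be
N_B(\ell)/N\sim \ell^{-d_B}. \label{fractal}
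\ee
Goh {\em et al.} \cite{goh} traced this scaling to a spanning tree, the
skeleton, which resembles a critical branching tree. For branching
probabilities $b_n\sim n^{-\gamma}$, such a tree has dimension
\cite{burda}
\be
z=\frac{\alpha}{\alpha-1},\qquad \alpha=\min\{\gamma-1,2\}. \label{z}
\ee

Computing $N_B$ is NP-hard \cite{gallos}. Kim {\em et al.} \cite{kim}
used instead the number $N_R(\ell)$ of boxes formed by burning balls of
radius $\ell$ around random seeds. It defines an exponent $d_R$ through
\be
\langle N_R(\ell)\rangle/N\sim \ell^{-d_R}, \label{dR}
\ee
where the brackets average over the seeds. From simulations and
heuristic arguments they concluded that $d_R=d_B$, that critical and
supercritical skeletons are both fractal, and that the box-mass exponent
$\eta$ moves from $\gamma$ to $\tau=\gamma/(\gamma-1)$ as $\ell$ grows.

Further numerical tests supported $d_R=d_B$ \cite{chaos,gallos}. Hu and
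Di \cite{hu} proved the equality for a modified algorithm, in which a
burned vertex cannot be a seed. The seeds are then far apart, so an
optimal box contains at most one of them. This argument does not apply
to the original algorithm, and the comparative study \cite{kovacs} also
uses the modified one. The rigorous results on branching trees concern
the optimal covering. Duquesne and Le Gall \cite{dlg} found its order of
magnitude for L\'evy trees, and Atamanchuk {\em et al.} \cite{abdh}
recently obtained its exact asymptotics for critical trees of finite
variance. Komj\'athy, Molontay, and Simon \cite{kms} showed that it
decays exponentially on supercritical trees. These results bound $N_R$
only from below. To our knowledge, the relation between $d_R$ and $d_B$
has not been established even for trees.

In this paper we settle that relation. Our main result is that
\be
\frac{d_B+1}{2}\le d_R\le d_B \label{main}
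\ee
for all networks, that every value in this interval occurs, and that
$d_R=d_B$ for all trees. We then apply the method to the branching trees
of Ref.~\cite{kim}. The fractal scaling of the critical skeleton is
confirmed, whereas the fractality of the supercritical skeleton and the
crossover of the box-mass tail are ruled out.

Equations~(\ref{fractal}) and (\ref{dR}) refer to a sequence of networks
with $N\to\infty$. They mean that the upper and lower limits of the
left-hand side are both $\ell^{-d+o(1)}$ as $\ell\to\infty$, with
$d=d_B$ or $d_R$. The inequalities of Secs.~II--IV hold at finite $N$
and $\ell$. The letters $c$ and $C$ denote positive constants that
depend only on the parameters of the model, and $a\asymp b$ means
$cb\le a\le Cb$.

In Sec.~II we derive an exact formula for $\langle N_R\rangle$. It is
used in Sec.~III to prove Eq.~(\ref{main}) and the equality for trees.
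In Sec.~IV we construct networks that fill the range (\ref{main}).
Critical and supercritical skeletons are treated in Sec.~V, box masses
in Sec.~VI, and perimeters in Sec.~VII. Section~VIII concludes.

\section{The box-covering method}

Write $d(u,v)$ for the distance and $B(v,\ell)$ for the set of vertices
within distance $\ell\ge1$ of $v$. Selecting a seed for a second time
has no effect, so the algorithm of Ref.~\cite{kim} is equivalent to the
following one.
\begin{enumerate}
\item[(i)] Give each vertex $v$ an independent time $t_v$, uniform on
$[0,1]$.
\item[(ii)] Assign each vertex $u$ to the earliest vertex of
$B(u,\ell)$.
\item[(iii)] The vertices assigned to a given vertex form its box.
$N_R(\ell)$ is the number of nonempty boxes.
\end{enumerate}
This is also the random partition of Calinescu, Karloff, and Rabani
\cite{ckr}, at fixed radius. Each box has diameter at most $2\ell$, and
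$v$ opens a box whenever it is the earliest vertex of its own ball.
Hence
\be
N_R(\ell)\ge N_B(2\ell),\qquad
\langle N_R(\ell)\rangle\ge\sum_v\frac{1}{|B(v,\ell)|}. \label{lower}
\ee

For upper bounds we use backwards analysis, a device from randomized
geometric algorithms \cite{seidel}. Given a set $S$ of seeds, call
$s\in S$ {\em essential} if some vertex $u$ has $B(u,\ell)\cap S=\{s\}$.
Fix one such $u$ and call it the {\em witness} of $s$. Let $I(S)$ be the
number of essential seeds, and let $S_t=\{v:t_v\le t\}$.

Let $q_v(t)$ be the probability that some vertex of $B(v,\ell)$ is
farther than $\ell$ from all of $S_t\setminus\{v\}$. This event does not
involve $t_v$. Therefore $v$ opens a box with probability
$\int_0^1q_v(t)\,dt$, and it is an essential seed of $S_t$ with
probability $tq_v(t)$. Summing over $v$ gives
\be
\langle N_R(\ell)\rangle=\int_0^1\langle I(S_t)\rangle\frac{dt}{t}
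\le Nt_0+\int_{t_0}^1\langle I(S_t)\rangle\frac{dt}{t} \label{identity}
\ee
for any $0<t_0\le1$, since $\langle I(S_t)\rangle\le Nt$. In particular,
if $I(S)\le Q\le N$ for all $S$, the choice $t_0=Q/N$ yields
\be
\langle N_R(\ell)\rangle\le Q\,[1+\ln(N/Q)]. \label{Qbound}
\ee

Join each essential seed to its witness by a shortest path. {\em These
paths are vertex disjoint.} Indeed, suppose that the paths from $s$ to
$u$ and from $s'$ to $u'$ meet. Exchanging their ends at a common vertex
gives
\[
d(s,u')+d(s',u)\le d(s,u)+d(s',u')\le2\ell ,
\]
although both terms on the left exceed $\ell$.

Let $P(\ell)$ be the largest number of vertex-disjoint shortest paths of
length greater than $\ell/2$. Two essential seeds with
$d(s,u),d(s',u')\le\ell/2$ cannot have $d(u,u')\le\ell/2$, because this
would give $d(s,u')\le\ell$. Counting the short and the long paths
separately, we obtain
\be
I(S)\le N_B(\lfloor\ell/2\rfloor)+P(\ell). \label{paths}
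\ee

\section{Fractal scaling analysis}

\subsection{Arbitrary networks}

{\em For every network and every $\ell\ge1$,}
\be
\langle N_R(\ell)\rangle\le K+2\sqrt{NK/\ell},\qquad
K=N_B(\lfloor\ell/2\rfloor). \label{general}
\ee

To prove this, put $r=\lfloor\ell/2\rfloor$ and cover the network by $K$
boxes of diameter at most $r$. Charge each essential seed to a box
containing its witness. Fix a box. Let $A$ be the set of vertices that
lie within distance $\ell$ of {\em every} vertex of that box, and let
$a=|A|\ge1$. There are two cases.

Suppose first that $S$ meets $A$. A seed in $A$ is within distance
$\ell$ of every witness in the box. The charge is therefore at most one
if $|S\cap A|=1$, and zero if $|S\cap A|\ge2$.

Suppose next that $S$ misses $A$, and let $s$ be a charged seed with
witness $u$. Since $B(u,\ell-r)\subset A$ and $s\notin A$, the path from
$s$ to $u$ has at least $\ell-r+1>\ell/2$ vertices in $A$. The paths are
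disjoint, so the charge is at most $2a/\ell$.

For $S=S_t$ the mean charge of the box is thus at most
\[
at(1-t)^{a-1}+\frac{2a}{\ell}(1-t)^a
\le at(1-t)^{a-1}+\frac{1}{\ell t},
\]
where we used $ae^{-at}\le1/(et)$. Against $dt/t$ on $[t_0,1]$, the
first term integrates to at most $1$ and the second to at most
$1/(\ell t_0)$. Equation~(\ref{identity}) gives
$\langle N_R\rangle\le Nt_0+K+K/(\ell t_0)$. Taking
$t_0=\sqrt{K/(N\ell)}$ proves Eq.~(\ref{general}).

A connected network has $d_B\ge1$. To see this, take a maximal family of
disjoint balls of radius $\lfloor\ell/4\rfloor$. Each contains at least
$\min\{N,\ell/4\}$ vertices, and the balls of twice the radius cover the
network. Hence $N_B(\ell)\le\max\{1,4N/\ell\}$. The right-hand side of
Eq.~(\ref{general}) is therefore $N\ell^{-(d_B+1)/2+o(1)}$. Together
with Eq.~(\ref{lower}), this proves Eq.~(\ref{main}). If $d_R$ does not
exist, the same bounds hold for the upper and lower exponents of
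$\langle N_R\rangle$.

\subsection{Trees}

{\em For every tree and every $\ell\ge1$,}
\be
N_B(2\ell)\le\langle N_R(\ell)\rangle\le
N_B(\ell)\left[1+\ln\frac{N}{N_B(\ell)}\right]. \label{tree}
\ee
{\em Consequently, if either of $d_B$ and $d_R$ exists, so does the
other, and they are equal.} This applies to the skeleton of any network,
whatever its degrees and correlations.

Root the tree. If neither $x$ nor $y$ is deeper than $w$, then
\be
d(x,y)\le\max\{d(w,x),d(w,y)\}. \label{deep}
\ee
Indeed, let $p$ and $p'$ be the last common ancestors of $w$ with $x$
and with $y$. We may assume that $p$ is not deeper than $p'$. Then $y$
descends from $p$, and
$d(x,y)\le d(x,p)+d(p,y)\le d(x,p)+d(p,w)=d(x,w)$.

For each essential seed $s$ with witness $u$, let $w$ be the deeper of
$s$ and $u$, with ties broken arbitrarily. We claim that distinct
essential seeds $s,s'$ have
\be
d(w,w')>\ell. \label{separated}
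\ee
Suppose not, and let $w$ be at least as deep as $w'$. By
Eq.~(\ref{deep}), $w'$ is within distance $\ell$ of both $s$ and $u$. If
$w'=s'$, then $u$ is not a witness of $s$. If $w'=u'$, then $u'$ is not
a witness of $s'$. This proves the claim. Hence $I(S)\le N_B(\ell)$, and
Eq.~(\ref{tree}) follows from Eqs.~(\ref{lower}) and (\ref{Qbound}). The
bound on $I(S)$ is also a case of the theorem of Jacobson and Peters
\cite{jp} that the upper irredundance and independence numbers of a
chordal graph are equal.

The prefactor one in the upper bound (\ref{tree}) cannot be lowered. Let
$\ell=2r$, and join $r$ paths to a center, numbering the vertices of
each path $1,\dots,3r$ outward. At each position $1\le i<r$ attach $a_i$
leaves, where
\[
A_r=3r+1,\qquad a_i=\lceil A_{i+1}/\sqrt r\,\rceil,\qquad
A_i=A_{i+1}+a_i .
\]
Then $N=r(A_1-1)+1$. The central ball of radius $r$ and the $r$
remaining segments show that $N_B(\ell)\le r+1$. The ball of radius
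$\ell$ around position $i-1+\ell$ has at most $A_i$ vertices and
contains the $a_i$ leaves at position $i$. One of those leaves therefore
opens a box with probability at least $a_i/A_i$. As $r\to\infty$ these
ratios tend to zero uniformly, so their sum is $[1-o(1)]\ln(A_1/A_r)$.
Moreover $\ln(A_1/A_r)\ge(r-1)\ln(1+r^{-1/2})\gg\ln A_r$. Thus
$\langle N_R\rangle\ge[1-o(1)]\,r\ln(N/r)$, which matches the upper
bound.

\subsection{Networks of bounded treewidth}

A network has treewidth at most $\omega$ if sets of at most $\omega+1$
vertices, called bags, can be placed on the nodes of a tree so that
every edge lies in a bag and the bags containing any given vertex form a
subtree. The $(u,v)$-flowers \cite{flowers}, for example, have
$\omega=2$. {\em For such a network and $\ell\ge12(\omega+1)$,}
\be
I(S)\le(2\omega+3)N_B(r),\qquad
r=\left\lfloor\frac{\ell}{12(\omega+1)}\right\rfloor . \label{tw}
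\ee
{\em By Eqs.~(\ref{lower}) and (\ref{Qbound}), $d_R=d_B$ whenever
$\omega$ stays bounded.}

Pick a vertex in each box of an optimal covering of diameter $r$, and
mark a node whose bag contains it. Root the tree of bags, and also mark
the last common ancestor of every two marked nodes. After this standard
closure step \cite{fomin}, at most $2N_B(r)$ nodes are marked, and each
component of the unmarked nodes adjoins at most two marked ones. Let $U$
be the union of the marked bags, so $|U|\le2(\omega+1)N_B(r)$.

Each component of the network with $U$ removed has at most $2(\omega+1)$
neighbors in $U$. Every vertex of the component is within distance $r$
of $U$, and hence of one of these neighbors. A shortest path has at most
$2r+1$ vertices in a ball of radius $r$. A shortest path that avoids $U$
thus has at most $2(\omega+1)(2r+1)\le\ell/2$ vertices. It follows that
$P(\ell)\le|U|$, and Eq.~(\ref{paths}) gives Eq.~(\ref{tw}).

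\section{Fractal network model}

We now show that Eq.~(\ref{main}) is the only constraint on the two
exponents. The case $d_B=1$ is realized by a path. {\em Let $d_B>1$ and
$d_R$ be any real numbers that satisfy Eq.~(\ref{main}). For each
$J\ge1$ there is a network with $N\asymp2^{Jd_B}$ vertices and fewer
than $2N$ edges such that, for all $2\le\ell\le2^J$,}
\be
N_B(\ell)\asymp N\ell^{-d_B},\qquad
\frac{cN\ell^{-d_R}}{\ln\ell}\le\langle N_R(\ell)\rangle
\le CN\ell^{-d_R}\ln\ell . \label{model}
\ee

Put $\kappa=d_B-d_R$. For $j=1,\dots,J$ define
\[
k_j=\lceil2^{\kappa j}/j\rceil,\qquad
\mu_j=(k_j+1)(2^j+1),\qquad n_j=\lceil2^{(J-j)d_B}\rceil .
\]
The network is built as follows.
\begin{enumerate}
\item[(i)] A module of level $j$ has an {\em axis}, which is a path
$a_0,\dots,a_{2^j}$, and $k_j$ {\em rails}, which are paths
$x_{i,0},\dots,x_{i,2^j}$. Each $x_{i,h}$ is joined to $a_h$. These
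$\mu_j$ vertices form the {\em core}, and $a_0$ is the {\em base}.
\item[(ii)] To the first vertex $x_{i,0}$ of each rail, attach $\mu_j$
leaves.
\item[(iii)] Take $n_j$ modules of each level $j$. For $j<J$, join each
base of level $j$ to one base of level $j+1$, distributing these edges
as evenly as possible.
\end{enumerate}
Deleting the edges along the rails leaves a spanning tree, and the two
ends of each deleted edge are at distance three in it. The network is
thus a tree dressed with fewer than $N$ shortcuts of length three. Its
size satisfies
\[
2^{(J-1)d_B}\le N=\sum_jn_j(k_j+1)\mu_j\le C2^{Jd_B}\sum_j
\left[2^{(1-d_B)j}+j^{-2}2^{(2\kappa+1-d_B)j}\right].
\]
The last sum is bounded, because $d_R\ge(d_B+1)/2$ means
$2\kappa+1\le d_B$. Hence $N\asymp2^{Jd_B}$ and $n_j\asymp N2^{-jd_B}$.

We first prove the lower bounds in Eq.~(\ref{model}). Let $j$ be the
least level with $2^j\ge\ell$. The far ends of the $n_j$ axes of that
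level are more than $\ell$ apart, so
$N_B(\ell)\ge n_j\ge cN\ell^{-d_B}$.

In a module of level $j$, the vertex $x_{i,\ell-1}$ is at distance
$\ell$ from the leaves of its own rail, $\ell+2$ from the leaves of the
other rails, and $\ell$ from the base. Its ball of radius $\ell$
therefore consists of the $\mu_j$ leaves of rail $i$ and at most $\mu_j$
core vertices. With probability at least $1/2$ the earliest vertex of
this ball is a leaf of rail $i$, and that leaf opens a box. Thus
\[
\langle N_R(\ell)\rangle\ge n_jk_j/2\ge cN\ell^{-d_R}/\ln\ell .
\]
These events are independent between modules. Hoeffding's inequality,
applied to the fraction of successful rails in each module, gives
\be
\Pp\{N_R(\ell)\le n_jk_j/4\}\le e^{-n_j/8}. \label{trials}
\ee
Keeping the best of several runs, as is done in Ref.~\cite{kim},
therefore leaves the exponent unchanged for any $e^{o(N)}$ runs.

For the upper bounds we may assume $\ell\ge64$. Let $j_0$ be the largest
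level with $2^{j_0}\le\ell/32$. Call a module small if its level is at
most $j_0$, and large otherwise. The small modules form clusters, each
attached by a single edge to a base of level $j_0+1$. A cluster lies
within distance $2^{j_0}+2\le\ell/16$ of that base. A large module lies
within distance two of its axis. Together with its clusters, it can thus
be covered by $C2^j/\ell$ boxes, and
\[
N_B(\ell)\le C\sum_{j>j_0}n_j2^j/\ell\le CN\ell^{-d_B}.
\]

A shortest path of length greater than $\ell/2$ cannot stay inside one
cluster. It visits clusters only at its two ends, for at most $\ell/16$
vertices each, and it contains at most two leaves. At least $\ell/4$ of
its vertices thus lie in cores of large modules. Since $d_R>1$,
\[
P(\ell)\le\frac4\ell\sum_{j>j_0}n_j\mu_j
\le\frac{CN}{\ell}\sum_{j>j_0}2^{(1-d_R)j}\le CN\ell^{-d_R}.
\]
Equations~(\ref{paths}) and (\ref{Qbound}) complete the proof of
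Eq.~(\ref{model}).

These networks are scale free in the cumulative sense. Level $j$ has
$n_jk_j$ hubs of degree $\mu_j+2$, so hubs of degree at least $k$ make
up a fraction $k^{-d_R/(1+\kappa)+o(1)}$ of the vertices. The axis
vertices have bounded degree if $\kappa=0$. Otherwise they contribute
the smaller fraction $k^{-(d_B-1)/\kappa+o(1)}$. The degree exponent is
therefore $\gamma=(1+d_B)/(1+\kappa)$. For example, there is a network
with $\gamma=5/2$ and $d_B=4$ on which the algorithm returns $d_R=3$.

\section{Critical and supercritical skeletons}

We turn to the branching trees of Ref.~\cite{kim}. A vertex has $n\ge1$
offspring with probability $b_n=m\,n^{-\gamma}/\zeta(\gamma-1)$, where
$\gamma>2$, and none otherwise. The mean branching number is $m$. In the
critical case $m=1$ we assume $\gamma\ne3$, condition the tree to have
exactly $N$ vertices, and use $\alpha$ and $z$ from Eq.~(\ref{z}). The
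symbol $\E$ averages over both the tree and the seeds.

\subsection{Ball masses in the critical tree}

We use the local limit theorem of Aldous \cite{aldous}, in the form
proved by Stufler \cite{stufler} for all critical offspring laws. As
$N\to\infty$, the tree seen from a uniformly chosen vertex $o$ converges
in distribution to the following tree. The descendants of $o$ form an
unconditioned branching tree. The ancestors $v_1,v_2,\dots$ of $o$ have
independent offspring numbers with law $nb_n$, and their other children
start independent unconditioned trees. Convergence means that, for each
$j$, the subtree of $v_j$ with $o$ marked converges in distribution.

Whether a vertex opens a box depends only on a finite neighborhood.
Hence the limit
\[
n_R(\ell)=\lim_{N\to\infty}\E N_R(\ell)/N
\]
exists. Let $V_r=|B(o,r)|$ in the limit tree. We need the following
estimates, {\em valid for all $r\ge2$ and $x\ge1$:}
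\begin{align}
\Pp\{V_r\ge xr^z\}&\le Cx^{1-\alpha}, \label{Va}\\
\Pp\{V_r\le r^z/x\}&\le C\exp(-cx^{1/z}), \label{Vb}\\
\Pp\{V_r\ge xr^z\}&\ge cx^{1-\alpha}\quad\text{if }\gamma<3. \label{Vc}
\end{align}
They are of a standard type, and we derive them for completeness.

Let $f(s)=\sum_nb_ns^n$ and $\phi(y)=f(1-y)-1+y$. For $0<y\le1$,
\be
\phi'(y)=1-f'(1-y)\asymp\sum_nn^{1-\gamma}\min\{1,(n-1)y\}
\asymp y^{\alpha-1},\qquad \phi(y)\asymp y^\alpha. \label{phi}
\ee
Let $Y_h$ count generations $0,\dots,h-1$ of an unconditioned tree, and
put $y_h=1-\E(1-t)^{Y_h}$. This sequence is nondecreasing, $y_0=0$, and
$y_h\le ht$. The branching property gives $1-y_{h+1}=(1-t)f(1-y_h)$,
that is,
\[
y_{h+1}-y_h=t-ty_h-(1-t)\phi(y_h).
\]
For a small constant $\epsilon$, the right-hand side is at least $t/2$
as long as $y_h\le\epsilon t^{1/\alpha}$. Hence
$y_h\ge\min\{ht/2,\epsilon t^{1/\alpha}\}$, and Eq.~(\ref{phi}) gives
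\be
f'(1-y_h)^h\le e^{-c\psi(th^z)},\qquad
\psi(x)=\min\{x^{\alpha-1},x^{1/z}\}. \label{psi}
\ee

The number of other children of $v_j$ has generating function $f'$. For
$h=\lfloor r/2\rfloor$, the ball $B(o,r)$ contains the first $h$
generations of the trees started by the other children of
$v_1,\dots,v_h$. Thus
\be
\E(1-t)^{V_r}\le f'(1-y_h)^h\le e^{-c\psi(tr^z)}. \label{laplace}
\ee
Conversely, the ball is contained in the union of $v_1,\dots,v_r$ and
the first $r+1$ generations of the trees started by $o$ and by their
other children. For $tr^z\le1$ this gives
\[
1-\E(1-t)^{V_r}\le rt+y_{r+1}+Cr\,y_{r+1}^{\alpha-1}
\le C(tr^z)^{\alpha-1}.
\]
With $t=1/(xr^z)$, Markov's inequality yields Eq.~(\ref{Va}).

For Eq.~(\ref{Vb}) take $t=x/r^z$. If $t>1/2$, the event is empty.
Otherwise $\Pp\{V_r\le1/t\}\le4\,\E(1-t)^{V_r}$, and Eq.~(\ref{laplace})
applies.

For Eq.~(\ref{Vc}) take $t=\delta/(xr^z)$ with $\delta<1$. Since
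$\alpha<2$, Eqs.~(\ref{laplace}) and (\ref{Va}) give
\[
c(\delta/x)^{\alpha-1}\le1-\E(1-t)^{V_r}
\le\Pp\{V_r\ge xr^z\}+t\,\E[V_r;V_r<xr^z]
\le\Pp\{V_r\ge xr^z\}+C\delta x^{1-\alpha}.
\]
A sufficiently small constant $\delta$ proves the claim.

\subsection{Critical skeletons}

On a critical tree the logarithm in Eq.~(\ref{tree}) can be removed.
{\em For all $\ell\ge1$,}
\be
n_R(\ell)\asymp\ell^{-z}. \label{critical}
\ee
Equations~(\ref{lower}) and (\ref{Va}) give
$n_R(\ell)\ge\E[1/V_\ell]\ge c\ell^{-z}$. For the upper bound we may
assume $\ell\ge24$. Put $h=\lfloor\ell/24\rfloor$.

Consider an essential seed $s$, its witness $u$, and the deeper vertex
$w$ of the two. Let $x$ be the vertex reached by walking
$\min\{6h,d(w,u)\}$ steps from $w$ toward $u$. The ball $B(x,6h)$ lies
in $B(u,\ell)$, so it contains at most one seed. It also lies in
$B(w,12h)$, so by Eq.~(\ref{separated}) these balls are disjoint for
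different essential seeds. At most one of them contains the root.

Call a vertex {\em sparse} if it has a descendant exactly $2h$
generations below it, while generations $0,\dots,2h-1$ of its subtree
contain at most one seed. If $B(x,6h)$ avoids the root, the ancestors of
$x$ at distances $2h,\dots,4h$ exist. The first $2h$ generations of
their subtrees lie in the ball, so these ancestors are sparse. Therefore
\be
I(S)\le1+\frac{1}{2h}\,\#\{\text{sparse vertices}\}. \label{sparse}
\ee

Let $Z_j$ be the size of generation $j$ of an unconditioned tree, and
put $\Delta_j(t)=\E[(1-t)^{Y_j};Z_j>0]$. A set of $n$ vertices contains
at most one point of $S_t$ with probability
$(1-t)^n+nt(1-t)^{n-1}\le2(1-t/2)^n$. The limiting density of sparse
vertices is thus at most $2\Delta_{2h}(t/2)$.

Both $1-y_j$ and $1-y_j-\Delta_j$ evolve under the map
$s\mapsto(1-t)f(s)$. Convexity of $f$ gives
$\Delta_{j+1}\le f'(1-y_j)\Delta_j$, and hence
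\[
\Delta_{2h}(t)\le f'(1-y_h)^h\,\pi_h,\qquad \pi_h=\Pp\{Z_h>0\}.
\]
From $\pi_{h+1}=\pi_h-\phi(\pi_h)$ and Eq.~(\ref{phi}) we have
$\pi_{h+1}^{1-\alpha}\ge\pi_h^{1-\alpha}+c$, so $\pi_h\le Ch^{1-z}$. Now
insert Eqs.~(\ref{sparse}) and (\ref{psi}) into Eq.~(\ref{identity})
with $t_0=h^{-z}$, and let $N\to\infty$. By bounded convergence,
\[
n_R(\ell)\le h^{-z}+Ch^{-z}\int_1^\infty e^{-c\psi(x/2)}\frac{dx}{x}
\le C\ell^{-z}.
\]
This proves Eq.~(\ref{critical}).

The failure found in Sec.~IV cannot be produced by adding local
shortcuts to a critical skeleton. {\em Add any set of shortcuts whose
ends are at distance at most $\lambda$ in the tree. Then, for
$\ell\ge2$, all limit points of $\E N_R(\ell)/N$ lie between}
\be
c(\lambda\ell)^{-z}\qquad\text{and}\qquad C(\ln\ell/\ell)^{z}.
\label{dressed}
\ee
Indeed, a ball of radius $\ell$ in the dressed network lies between the
tree balls of radii $\ell$ and $\lambda\ell$. The lower bound follows as
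before. For the upper bound, $N_R$ is at most $|S_t|$ plus the number of
vertices not covered by $S_t$. Its limiting density is thus at most
$t+\E(1-t)^{V_\ell}$. Use Eq.~(\ref{laplace}) with
$t=\min\{1,(A\ln\ell/\ell)^z\}$ and a large constant $A$. The shortcuts
change distances by a factor of at most $\lambda$, so the dressed
network has $d_R=d_B=z$.

\subsection{Supercritical skeletons}

Let $m>1$, and let $T_g$ consist of generations $0,\dots,g$. A tree
grown generation by generation to a given size $N$ satisfies
$T_g\subset T\subset T_{g+1}$ for some $g$. {\em Almost surely on
survival, for each $\ell\ge1$ and all sufficiently large $g$, every such
$T$ has}
\be
c\,m^{-\ell/2}\le\langle N_R(\ell)\rangle/N\le C\ell\,m^{-\ell/2}.
\label{super}
\ee
{\em After arbitrary shortcuts are added,
$\langle N_R(\ell)\rangle/N\le Cm^{-\ell/8}$.}

Choose $0<\epsilon\le1$ with $\sum_nn^{1+\epsilon}b_n<\infty$. By the
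Kesten--Stigum theorem \cite{lpp}, $Z_g/m^g$ has a positive finite limit
almost surely on survival. With $r=\lfloor\ell/2\rfloor$, every vertex
of $T$ is within distance $r$ of $T_{g+1-r}$. Hence, for large $g$,
\[
N_B(\ell)/N\le|T_{g+1-r}|/|T_g|\le Cm^{-\ell/2},
\]
in agreement with Ref.~\cite{kms}. Equation~(\ref{tree}) turns this into
the upper bound (\ref{super}). Shortcuts cannot increase $N_B$, so
Eq.~(\ref{general}) gives the bound for the dressed network.

For the lower bound, restrict the sum in Eq.~(\ref{lower}) to generation
$g$, and take the balls in $T_{g+1}$. Group the terms by their ancestor
in generation $g-\ell$. Each ball lies in the subtree of that ancestor.
Given $T_{g-\ell}$, the $Z_{g-\ell}$ group sums are therefore
independent copies of a variable $X$ whose law does not depend on $g$.

By the size-biasing formula \cite{lpp},
$\E X=m^\ell\,\widehat{\E}[1/|B(v,\ell)|]$. Under $\widehat{\E}$, the
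ancestors of $v$ at distances $j=1,\dots,\ell$ have independent
offspring numbers $\xi_j$ with law $nb_n/m$, and all other vertices
branch as usual. The ball reaches $\min\{j+1,\ell-j\}$ generations below
the $j$th ancestor along its other children. Thus
\[
\widehat{\E}\big[\,|B(v,\ell)|\;\big|\;\xi_1,\dots,\xi_\ell\big]
\le Cm^{\ell/2}R,\qquad R=\sum_{j=1}^\ell\xi_jm^{-|j-\ell/2|}.
\]
Subadditivity of $x^\epsilon$ shows that $\widehat{\E}R^\epsilon\le C$,
uniformly in $\ell$. Two applications of Jensen's inequality give
\[
\E X\ge cm^{\ell/2}\,\widehat{\E}[1/R]
\ge cm^{\ell/2}(\widehat{\E}R^\epsilon)^{-1/\epsilon}\ge cm^{\ell/2}.
\]
Truncate $X$ at a level that keeps half of its mean. Since $Z_g$ grows
exponentially, Hoeffding's inequality and the conditional
Borel--Cantelli lemma show that the total of the group sums eventually
exceeds $Z_{g-\ell}\E X/4$. Finally,
$Z_{g-\ell}/|T_{g+1}|\to(m-1)m^{-\ell-2}$. This proves
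Eq.~(\ref{super}).

The supercritical model is thus not fractal, even when it is measured
with the algorithm of Ref.~\cite{kim}. The dimension of about $4.2$
reported there for $m=2$ and $\gamma=2.3$ can only be an effective slope
over a limited range of $\ell$.

\section{Box mass distribution}

The mass of a box is its number of vertices. For the critical tree, let
$n_R(\ell;M)$ be the limiting mean number of boxes of mass at least $M$
per vertex. The fraction of such boxes is
$F_\ell(M)=n_R(\ell;M)/n_R(\ell)$, and a mass exponent $\eta$ means
$F_\ell(M)\sim M^{1-\eta}$. {\em For $2<\gamma<3$, uniformly in
$\ell\ge4$ and $M\ge1$,}
\be
F_\ell(M)\asymp\min\left\{1,\,(M/\ell^{z})^{-(\gamma-1)}\right\}.
\label{mass}
\ee

Since $F_\ell$ is nonincreasing and at most one, it suffices to treat
$M=x\ell^z$ with $x\ge1$. Let $M_o$ be the mass of the box containing
$o$. Giving each vertex the reciprocal mass of its box counts every box
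once, so
\be
n_R(\ell;M)=\E[1/M_o;\,M_o\ge M]. \label{count}
\ee
As $M_o\le V_{2\ell}$, Eq.~(\ref{Va}) bounds this by
$Cx^{-\alpha}\ell^{-z}$.

For the lower bound put $r=\lfloor\ell/2\rfloor$. By Eqs.~(\ref{Va}) and
(\ref{Vc}), for a large constant $A$ the event
$\{V_r\ge M,\ V_{2\ell}\le AM\}$ has probability at least
$cx^{1-\alpha}$. On this event we apply the volume-ratio argument of
Mendel and Naor \cite{mn}. With probability $V_r/V_{2\ell}\ge1/A$, the
earliest vertex of $B(o,2\ell)$ lies in $B(o,r)$. No earlier seed
reaches $B(o,r)$, and this seed covers all of it. Then $M\le M_o\le AM$,
and Eq.~(\ref{count}) is at least $cx^{1-\alpha}/(A^2M)$. Dividing both
bounds by Eq.~(\ref{critical}) proves Eq.~(\ref{mass}).

The tail exponent is therefore $\eta=\gamma$, however large the boxes
are. The exponent $\tau$ does not describe an intermediate range of
$F_\ell$ either, since $F_\ell$ stays of order one up to
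$M\asymp\ell^z$. An exponent independent of the box size is also part of
the scaling theory of Fronczak {\em et al.} \cite{fronczak}, where it
rests on a self-similarity hypothesis.

\section{Perimeter of a box}

The perimeter of a box is the number of edges that leave it. For the
critical tree, let $p_\ell$ be the limiting fraction of edges that join
different boxes. The mean perimeter per box is
$H(\ell)=2p_\ell/n_R(\ell)$. {\em There is an integer $A\ge2$ such that,
for all $L\ge2$,}
\be
\frac1L\sum_{L<\ell\le AL}p_\ell\asymp L^{-1},\qquad
\frac1L\sum_{L<\ell\le AL}H(\ell)\asymp L^{z-1}. \label{perimeter}
\ee

Let $W_\ell=|B(o,\ell)\cup B(v_1,\ell)|$. In a tree, the intersection of
these two balls has $W_{\ell-1}$ vertices. The vertices $o$ and $v_1$
share a box exactly when the earliest vertex of the union lies in the
intersection. Hence $p_\ell=\E[1-W_{\ell-1}/W_\ell]$. Numbers
$0<x_i\le1$ satisfy $1-\prod x_i\le\sum(1-x_i)\le-\ln\prod x_i$, so
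\[
\E\left[1-\frac{W_L}{W_{AL}}\right]\le\sum_{L<\ell\le AL}p_\ell
\le\E\ln\frac{W_{AL}}{W_L}.
\]
Since $V_r\le W_r\le V_{r+1}$, Eqs.~(\ref{Va}) and (\ref{Vb}) give
$\E|\ln(W_r/r^z)|\le C$. The right-hand side is thus at most
$z\ln A+2C$. For large $A$, Markov's inequality gives $W_{AL}\ge2W_L$
with probability at least $1/2$, so the left-hand side is at least
$1/4$. With Eq.~(\ref{critical}), this proves Eq.~(\ref{perimeter}).

Kim {\em et al.} \cite{kim} observed a perimeter proportional to the
mass at fixed $\ell$, and inferred a perimeter exponent equal to $d_B$.
Equation~(\ref{perimeter}) is compatible with such a proportionality.
However, the ratio of mean perimeter to mean mass is of order $1/\ell$
on average, so the exponent with respect to the box size is $d_B-1$.

The same result shows why disconnected boxes must be allowed, as was
noticed numerically \cite{kim,chaos}. In a tree, the number of connected
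pieces of boxes is one more than the number of edges between boxes.
Counting each piece separately therefore gives the exponent $1$, in the
averaged sense of Eq.~(\ref{perimeter}), in place of $z$.

\section{Conclusions}

We have determined the possible values of the dimension returned by
random sequential box covering. They fill the interval from $(d_B+1)/2$
to $d_B$. The algorithm gives the true dimension on every tree, on
networks of bounded treewidth, and on critical branching trees with
shortcuts of bounded length. On other sparse scale-free networks it can
underestimate the dimension by a factor approaching two, and
subexponentially many repetitions do not correct this.

Of the two kinds of branching skeleton, only the critical one is
fractal. Its box-mass tail has exponent $\gamma$ when $2<\gamma<3$, and
its mean box perimeter has exponent $d_B-1$. These statements concern
the model with $N\to\infty$ taken first, and do not classify any finite
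empirical network. We have not determined the amplitudes, nor treated
the marginal critical case $\gamma=3$ or critical trees with shortcuts
of unbounded length.

\begin{thebibliography}{99}
\bibitem{song} C. Song, S. Havlin, and H. A. Makse, Nature (London)
{\bf 433}, 392 (2005).
\bibitem{goh} K.-I. Goh, G. Salvi, B. Kahng, and D. Kim, Phys. Rev.
Lett. {\bf 96}, 018701 (2006).
\bibitem{burda} Z. Burda, J. D. Correia, and A. Krzywicki, Phys. Rev. E
{\bf 64}, 046118 (2001).
\bibitem{gallos} C. Song, L. K. Gallos, S. Havlin, and H. A. Makse,
J. Stat. Mech. P03006 (2007).
\bibitem{kim} J. S. Kim, K.-I. Goh, G. Salvi, E. Oh, B. Kahng, and
D. Kim, Phys. Rev. E {\bf 75}, 016110 (2007); arXiv:cond-mat/0605324.
\bibitem{chaos} J. S. Kim, K.-I. Goh, B. Kahng, and D. Kim, Chaos
{\bf 17}, 026116 (2007); arXiv:cond-mat/0701504.
\bibitem{hu} Y. Hu and Z. Di, arXiv:0710.5228.
\bibitem{kovacs} P. T. Kov\'acs, M. Nagy, and R. Molontay,
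arXiv:2105.01939.
\bibitem{dlg} T. Duquesne and J.-F. Le Gall, Probab. Theory Relat.
Fields {\bf 131}, 553 (2005).
\bibitem{abdh} C. Atamanchuk, S. Briend, S. Donderwinkel, and
E. Herrera, arXiv:2610.40150.
\bibitem{kms} J. Komj\'athy, R. Molontay, and K. Simon, J. Complex
Netw. {\bf 7}, 764 (2019).
\bibitem{ckr} G. Calinescu, H. Karloff, and Y. Rabani, SIAM J. Comput.
{\bf 34}, 358 (2005).
\bibitem{seidel} R. Seidel, in {\em New Trends in Discrete and
Computational Geometry}, edited by J. Pach (Springer, Berlin, 1993).
\bibitem{jp} M. S. Jacobson and K. Peters, Discrete Math. {\bf 86}, 59
(1990).
\bibitem{flowers} H. D. Rozenfeld, S. Havlin, and D. ben-Avraham, New
J. Phys. {\bf 9}, 175 (2007).
\bibitem{fomin} F. V. Fomin, D. Lokshtanov, N. Misra, and S. Saurabh,
in {\em Proceedings of the 53rd IEEE Symposium on Foundations of
Computer Science} (2012), p.~470.
\bibitem{aldous} D. Aldous, Ann. Appl. Probab. {\bf 1}, 228 (1991).
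\bibitem{stufler} B. Stufler, Ann. Inst. H. Poincar\'e Probab. Stat.
{\bf 55}, 155 (2019); arXiv:1611.01048.
\bibitem{lpp} R. Lyons, R. Pemantle, and Y. Peres, Ann. Probab.
{\bf 23}, 1125 (1995).
\bibitem{mn} M. Mendel and A. Naor, J. Eur. Math. Soc. {\bf 9}, 253
(2007).
\bibitem{fronczak} A. Fronczak {\em et al.}, {\em Scaling theory of
fractal complex networks}, arXiv:2306.13751.
\end{thebibliography}
\end{document}
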